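\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\face}{\operatorname{face}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\tor}{\mathbb{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Birkhoff Violation in Arbitrary General Probabilistic Theories:\\ Complete Classification and Implications for State Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disorder can be produced by forgetting which reversible evolution a system has undergone. In classical theory, Birkhoff's theorem says that every bistochastic channel arises in this way. The statement fails in quantum theory, although random reversible and bistochastic channels still convert the same pairs of states. In the square-bit model even this weaker equivalence fails. Here we decide both questions for all finite-dimensional systems of Generalized Probabilistic Theories (GPTs) with unrestricted effects and channels. Birkhoff's theorem holds exactly for simplices, Euclidean balls and regular polygons with an odd number of sides. The two notions of state convertibility agree exactly for these systems, for real, complex and quaternionic quantum systems, and for the three-level octonionic system. No symmetry, spectrality or composition axiom is assumed. We also prove a quantitative asymptotic violation for every centrally symmetric polytope of dimension at least two, including all even polygons. The tensor powers of a fixed bistochastic channel stay a constant distance from the random reversible channels in every admissible composition, and approach the maximal distance exponentially fast in the minimal and maximal compositions.
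\end{abstract}

\maketitle

{\it Introduction.--} An agent who acts on a system only reversibly can still increase its disorder, by losing track of the operation applied. The resulting random reversible (RaRe) channels preserve the microcanonical state, {\it i.e.}, they are bistochastic. Two converse questions determine how far the disorder in a theory is of this epistemic kind. Is every bistochastic channel RaRe? If not, can every state conversion performed by a bistochastic channel at least be reproduced by a RaRe channel?

Classically both answers are positive, by Birkhoff's theorem \cite{Birkhoff}. In quantum theory the first answer is negative beyond the qubit \cite{LS}. It remains negative asymptotically \cite{HM}, which refutes a conjecture of Ref.~\cite{SVW}. The second answer is positive, by Uhlmann's theorem \cite{Uhlmann}. Chiribella and Scandolo carried the second question over to GPTs \cite{CS}. Within sharp theories with purification, they showed that it amounts to the reversible interconvertibility of maximal sets of distinguishable pure states. Several families of state spaces have also been treated in the mathematical literature. Uhlmann's theorem extends to simple Euclidean Jordan algebras \cite{Gowda}, Birkhoff's theorem has an analogue for dihedral groups \cite{Coxeter}, and a finite-dimensional real normed space whose extreme contractions are all isometries is Euclidean \cite{Navarro}.

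The starting point of this work is the study of Chakraborty {\it et al.} \cite{Source}. They showed that both answers are negative for the square-bit. For every even polygon they found a bistochastic channel none of whose tensor powers is exactly RaRe in the minimal or maximal composition, without bounding its distance from the RaRe channels. They asked for a general understanding of the violation, and for a characterization of the GPTs that, like quantum theory, violate Birkhoff's theorem but have a single notion of convertibility. Our results are the following:
\begin{itemize}
\item We classify the systems in which bistochastic and RaRe channels convert the same states (Theorem~\ref{thm:U}). The necessity proof uses only measure-and-prepare channels.
\item We classify the systems that satisfy Birkhoff's theorem (Theorem~\ref{thm:B}). Together, the two lists give the characterization asked for in Ref.~\cite{Source}.
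\item We strengthen the finite-copy result for even polygons to an asymptotic separation, for a larger class of systems and compositions (Theorem~\ref{thm:A}).
\end{itemize}

{\it Generalized Probabilistic Theories.--} A system has a compact convex state space $\mathbf S$ of finite dimension at least one. It generates a cone $V_+$ in a vector space $V$ of one dimension more, and is normalized by the unit effect $u$. We write $\tr x:=u(x)$. An effect is any linear functional with values in $[0,1]$ on $\mathbf S$. The extreme points of $\mathbf S$ are called pure and form the set $\mathbf P$. As in Ref.~\cite{Source}, a channel is any linear map that sends $\mathbf S$ into itself. It is measure-and-prepare if $Tx=\sum_ie_i(x)\omega_i$ for states $\omega_i$ and effects with $\sum_ie_i=u$.

The microcanonical state $\omega_m$ may be any interior state. Let $G$ be the compact group of reversible channels fixing $\omega_m$, and $\lie$ its Lie algebra. For the usual choice of $\omega_m$, the barycenter, $G$ contains all reversible channels. We set
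\begin{align*}
\mathrm{RaRe}:=\conv G\ \subseteq\ \mathrm{BiSto}:=\{T:T\omega_m=\omega_m\}.
\end{align*}
We also use the centered state space $K:=\mathbf S-\omega_m$, a convex body in $V_0:=\ker u$. State spaces are identified up to affine isomorphism.

Faces are faces of the cone $V_+$. The smallest face containing $x$ is denoted $\face(x)$; it has $x$ in its relative interior. Two facts about orbits will be used repeatedly. If a linear functional attains its maximum or minimum over $Gy$ at $y$, it vanishes on the tangent space $\lie y$. Conversely, for a $G$-invariant inner product, if $x\perp\lie y$ and $x$ is close enough to $y$, then $y$ is the unique point of $Gy$ nearest to $x$. This is the tubular neighborhood theorem, and the required closeness is uniform along the orbit.\\

{\it Models without Birkhoff violation.--} We begin with the positive cases. The polygon case below is a form of the dihedral result of Ref.~\cite{Coxeter}. We include its short proof, which shows where parity enters.

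\begin{proposition}\label{prop}
$\mathrm{BiSto}=\mathrm{RaRe}$ for simplices, Euclidean balls and regular odd polygons, with $\omega_m$ the barycenter.
\end{proposition}
\begin{proof}
For simplices this is Birkhoff's theorem. For a ball, a bistochastic channel is a contraction of $V_0$, and its singular value decomposition shows that it is a mixture of orthogonal maps.

Let $K\subset\mathbb C$ have vertices $\zeta^j$, with $\zeta=e^{2\pi i/n}$ and $n$ odd. Its gauge is $\gamma(z)=\max_k\mathrm{Re}(-\zeta^{-k}z)/\cos(\pi/n)$. The real linear map $z\mapsto\alpha z+\beta\bar z$ sends $K$ into itself if and only if
\begin{align*}
\mathrm{Re}(-\alpha\zeta^{j-k})+\mathrm{Re}(-\beta\zeta^{-j-k})\le\cos(\pi/n)\quad\forall j,k.
\end{align*}
Since $n$ is odd, the two exponents range independently over $\mathbb Z_n$. The condition is therefore $\gamma(\alpha)+\gamma(\beta)\le1$. Hence the map is a mixture of the rotations $z\mapsto\zeta^jz$ and the reflections $z\mapsto\zeta^j\bar z$.
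\end{proof}

{\it Self-duality from state transformations.--} To show that there are no other cases, we study a much weaker requirement.

\begin{definition}
A system has the Uhlmann property {\rm(U)} if $Tx\in\conv(Gx)$ for every state $x$ and every bistochastic measure-and-prepare channel $T$.
\end{definition}

Since $\omega_m$ is interior and fixed, (U) extends by linearity to all $x\in V$. In particular, each such $T$ is a contraction for every $G$-invariant norm. \emph{Property {\rm(U)} is assumed in Lemmas~\ref{lem:sd}--\ref{lem:two}.}

\begin{lemma}\label{lem:sd}
$G$ is transitive on $\mathbf P$. There is a $G$-invariant inner product $\ip{\cdot}{\cdot}$ on $V$ for which $V_+$ is self-dual and pure states are unit vectors. Moreover $r:=\ip uu\ge2$, $\omega_m=u/r$, and $\mathbf S$ is a ball if $r=2$.
\end{lemma}
\begin{proof}
Fix a $G$-invariant inner product $(\cdot,\cdot)$ on $V_0$, and let $K^\circ$ be the polar of $K$. Let $\sigma\ge1$ be the least number with $-K\subseteq\sigma K$. Choose $v\in K$ and $f\in K^\circ$ with $(f,v)=-\sigma$. For $w\in K$ and $f'\in K^\circ$ put
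\begin{align*}
T_{w,f'}\,x:=-(f',x)\,w/\sigma .
\end{align*}
As $(f',K)\subseteq[-\sigma,1]$, this map sends $K$ into the segment $[-w/\sigma,w]\subseteq K$. It is thus a bistochastic measure-and-prepare channel with two outcomes.

We have $T_{w,f}v=w$, so (U) gives $K=\conv(Gv)$. This proves transitivity. Next,
\begin{align*}
(f',x)=(f,T_{v,f'}x)\le\max_{g\in G}(f,gx)\quad\forall x,
\end{align*}
so $K^\circ=\conv(Gf)$. Finally, $T_{v,f}$ is a contraction, so $(f,f)(v,v)\le\sigma^2$ and the Cauchy--Schwarz inequality for $(f,v)$ is tight. With the normalization $(v,v)=1$ we get $f=-\sigma v$, and therefore
\begin{align}\label{eq:polar}
K^\circ=-\sigma K.
\end{align}
For $x,y\in V_0$ define
\begin{align*}
\ip{\alpha\omega_m+x}{\beta\omega_m+y}:=\frac{\alpha\beta+\sigma(x,y)}{1+\sigma}.
\end{align*}
Pure states have norm one, Eq.~(\ref{eq:polar}) says that $V_+$ is self-dual, and $u=r\omega_m$ with $r=1+\sigma$. If $\sigma=1$, then $K=-K=K^\circ$ is the unit ball.
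\end{proof}

{\bf Remark 1:} M\"uller and Ududec derived self-duality from a different assumption, bit symmetry \cite{MU}. The number $\sigma$ is the Minkowski asymmetry of $\mathbf S$, and $1+\sigma$ is its information storability \cite{MK}.

From now on effects are vectors $a$ with $a,u-a\in V_+$, and $|\cdot|$ is the norm of Lemma~\ref{lem:sd}. Let $\mathbf E_t$ be the set of effects of trace $t$. Self-duality gives $\ip a{u-a}\ge0$, that is, $|a|^2\le\tr a$.

\begin{definition}
An effect $p$ is sharp if $\ip p{u-p}=0$. The face $F_p:=\{x\in V_+:\ip{u-p}x=0\}$ is then also called sharp.
\end{definition}

Pure states are sharp effects. A nonzero sharp $p$ has $\tr p=|p|^2\le(\tr p)^2$, so $\tr p\ge1$, with equality exactly when $p$ is pure. We call a sharp effect \emph{intermediate} if $1<\tr p<r-1$.

\begin{lemma}\label{lem:sharp}
Let $p\ne0,u$ be sharp, $t=\tr p$ and $q=u-p$. Then
\begin{itemize}
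\item[(i)] $\mathbf E_t=\conv(Gp)$;
\item[(ii)] $F_p=\face(p)$, and hence $F_p\perp F_q$;
\item[(iii)] $(\lie p)^\perp=\spn F_p\oplus\spn F_q$.
\end{itemize}
\end{lemma}
\begin{proof}
For $a\in\mathbf E_t$, the measure-and-prepare channel
\begin{align*}
T_ax:=\ip px\frac at+\ip qx\frac{u-a}{r-t}
\end{align*}
is bistochastic and sends $p$ to $a$. This gives (i).

Take $x$ in the relative interior of $F_p$. Then $T_px$ is a positive multiple of $p$, so by (U) some $gx$ lies in $\face(p)$. Thus $gF_p\subseteq\face(p)\subseteq F_p$, and comparing dimensions gives (ii).

Each element of $F_p$ or $F_q$, regarded as a functional on $Gp$, is extremal at $p$, and so is orthogonal to $\lie p$. Conversely, let $x\perp\lie p$ be close to $p$. Then $p$ maximizes $\ip x\cdot$ on $Gp$, hence on $\mathbf E_t$ by (i). This conic program is strictly feasible at $tu/r$. Lagrange duality therefore gives $x=\lambda u+b-b'$ with $b\in F_p$ and $b'\in F_q$. Such $x$ span $(\lie p)^\perp$, which proves (iii).
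\end{proof}

{\it Characterization of the faces.--} We now prove that every face is sharp. Lemmas~\ref{lem:local} and \ref{lem:faces} cover the systems that have finite $G$ or an intermediate sharp effect. Lemma~\ref{lem:two} covers the others. For sharp $p\ne0,u$ and $q=u-p$, write
\begin{align*}
D_p:=\{z\in\spn F_q:\ip zy\ge0\ \ \forall y\in F_q\}.
\end{align*}

\begin{lemma}\label{lem:local}
Suppose that $G$ is finite or that an intermediate sharp effect exists. Then $p+z\in V_+$ for all $z\in D_p$ in a neighborhood of $0$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\spn F_q$. It suffices to find $\kappa$ such that
\begin{align}\label{eq:err}
\dist(\Pi w,F_q)\le\kappa\ip pw\quad\forall w\in\mathbf P,
\end{align}
since then $\ip{p+z}w\ge(1-\kappa|z|)\ip pw$. Both sides of (\ref{eq:err}) vanish on $M:=\mathbf P\cap F_q$, and $\ip pw>0$ elsewhere. This settles the case of finite $G$. So let $t_*$ be the trace of an intermediate sharp effect.

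{\bf Step 1:} \emph{If $x\in\spn F_q$ and $v$ maximizes $\ip x\cdot$ on $M$, then $x\perp\lie v$.}

Since $q\perp\lie v$, we may add a multiple of $q$ and assume $x\in F_q$. Put $x'=v+\epsilon x$ with $\epsilon>0$ small. Then $v$ is the only maximizer of $\ip{x'}\cdot$ on $M$.

Fix a pure $w\in F_p$, so that $F_q\subseteq F_{u-w}$. The ratio $\tr y/\max_{\mathbf P}\ip y\cdot$ is below $t_*$ at $y=x'$ and equals $r-1$ at $y=u-w$. Hence there are $\alpha,\beta>0$ such that
\begin{align*}
a:=\alpha x'+\beta(u-w)\in\mathbf E_{t_*}\cap F_{u-w}
\end{align*}
and $\ip a{v'}=1$ for some $v'\in\mathbf P$. By Lemma~\ref{lem:sharp}, $a$ is a mixture of sharp effects $p_i\in F_{u-w}$. Each has $\ip{p_i}{v'}=1$, so $v'\in\face(p_i)\subseteq F_{u-w}$.

Thus $v'$ maximizes both $a$ and $u-w$ on $\mathbf P$, which gives $x'\perp\lie v'$. Also, $\ip a{v'}\ge\ip av$ gives $\ip{x'}{v'}\ge\ip{x'}v$, so $|x'-v'|\le\epsilon|x|$. It follows that $v'$ is the unique pure state nearest to $x'$. In particular, $v'$ does not depend on $w$. It is therefore orthogonal to all of $F_p$ and lies in $M$. Hence $v'=v$ and $x\perp\lie v$.

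{\bf Step 2:} Suppose that (\ref{eq:err}) fails. Then there are pure $w_n\notin M$ with $\dist(\Pi w_n,F_q)>n\ip p{w_n}$, and we may assume $w_n\to v\in M$. Let $v_n$ be a point of $M$ nearest to $w_n$. Write $w_n=\exp(\delta_n\xi_n)v_n$, where $\delta_n\to0^+$ and $\xi_n\in\lie$ is a unit vector orthogonal to the isotropy algebra of $v_n$. Along a subsequence, $\xi_n\to\xi$ with $\xi v\ne0$.

By Step 1, $y_n:=\Pi w_n-v_n$ is orthogonal to $\lie v_n$. Therefore
\begin{align*}
|y_n|^2=\ip{y_n}{w_n-v_n}=O(|y_n|\delta_n^2).
\end{align*}
So $|y_n|=O(\delta_n^2)$, which implies both $\Pi\xi v=0$ and $\ip p{w_n}=o(\delta_n^2)$. The functional $p$ attains its minimum $0$ on $\mathbf P$ at $v_n$. Expanding to second order thus gives $\ip p{\xi^2v}=0$.

The form $(\eta,\eta')\mapsto\ip p{\eta\eta'v}$ on $\lie$ is a Hessian at a minimum, so it is symmetric and positive semidefinite. Consequently $\ip p{\eta\xi v}=0$ for all $\eta$, {\it i.e.}, $\xi v\perp\lie p$. Moreover $\xi v\perp F_p$, because every element of $F_p$ is minimized on $\mathbf P$ at $v$. Lemma~\ref{lem:sharp}(iii) now yields $\xi v=\Pi\xi v=0$, a contradiction.
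\end{proof}

\begin{lemma}\label{lem:faces}
Under the hypothesis of Lemma~\ref{lem:local}, every face is sharp.
\end{lemma}
\begin{proof}
Let $p\ne0,u$ be sharp, with $t=\tr p$ and $q=u-p$. Call a face \emph{large} if it properly contains some $gF_p$, $g\in G$. We show that every large face contains a sharp effect of trace greater than $t$. The lemma follows on taking, in a given nonzero proper face, a sharp $p$ of maximal trace.

Since $q$ is relatively interior to $F_q$, the number
\begin{align*}
\nu:=\min\{(\tr z)^2/|z|^2:0\ne z\in D_p\}
\end{align*}
is positive. If $z,z'\in D_p$ and $\tr z\le\nu$, then $\ip z{z'}\le\tr z\tr z'/\nu\le\ip q{z'}$. By duality within $\spn F_q$,
\begin{align}\label{eq:qz}
z\in D_p,\ \ \tr z\le\nu\ \Longrightarrow\ q-z\in F_q.
\end{align}

{\bf Step 1:} \emph{Every large face $F$ meets $\mathbf E_{t+\nu}$.}

We may assume that $F$ is a minimal large face. Choose $x$ in its relative interior and very close to $Gp$. After applying an element of $G$, the point of $Gp$ nearest to $x$ is $p$. By Lemma~\ref{lem:sharp}(iii), $x=p+y+z$ with small $y\in\spn F_p$ and $z\in\spn F_q$. Positivity of $x$ gives $z\in D_p$, and $z\ne0$ because $\dim F>\dim F_p$. Both terms of
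\begin{align*}
x=\tfrac12(p+2y)+\tfrac12(p+2z)
\end{align*}
lie in $V_+$, the second by Lemma~\ref{lem:local}. So both lie in $F$. As the first is relatively interior to $F_p$, we get $F_p\subset F$ and $z\in\spn F$.

Let $s>0$ be the largest number with $s\tr z\le\nu$ and $a:=p+sz\in F$. By (\ref{eq:qz}), $a$ is an effect, and $\tr a>t$. Lemma~\ref{lem:sharp}, applied to $ta/\tr a\in\mathbf E_t$, shows that $\face(a)$ contains some $gF_p$. The inclusion is proper, since every effect $b\in gF_p$ has $\tr b=\ip{gp}b\le t$. By minimality $\face(a)=F$. Thus $a$ is relatively interior to $F$, and maximality of $s$ forces $s\tr z=\nu$.

{\bf Step 2:} \emph{$\mathbf E_{t+\nu}$ contains a sharp effect.}

Choose $z\in D_p$ with $\tr z=|z|^2=\nu$, and put $y=q-z\in V_+$. Then $y\perp F_p$, $y\perp z$ and $\tr y=|y|^2=r-t-\nu$. The face $V_+\cap y^\perp$ contains $F_p$ and, by Lemma~\ref{lem:local}, $p+\epsilon z$. It is therefore large and contains some $a\in\mathbf E_{t+\nu}$. Now
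\begin{align*}
0\le|u-y-a|^2=|a|^2-(t+\nu)=-\ip a{u-a}\le0,
\end{align*}
so $a$ is sharp.

By Lemma~\ref{lem:sharp}(i), every element of $\mathbf E_{t+\nu}$ is a mixture of sharp effects of that trace (trivially so if $t+\nu=r$). Step 1 then completes the proof.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $r>2$, that $G$ is infinite, and that no intermediate sharp effect exists. Then every face is sharp and $r=3$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the unit sphere of $V_0$ for $(\cdot,\cdot)$, and let $O:=\mathbf P-\omega_m\subset\Sigma$. This orbit has positive dimension. By Eq.~(\ref{eq:polar}), the least inner product within $O$ is $-1/\sigma$. So $O$ and $-O$ are disjoint, at spherical distance $\arccos(1/\sigma)$.

{\bf Step 1:} \emph{The inclusion $O\subset\Sigma\setminus(-O)$ is a $G$-equivariant homotopy equivalence.}

We adapt the critical point method of Grove and Shiohama \cite{GS} to the function
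\begin{align*}
\psi(x):=\log\frac{h(x)}{h(-x)},\qquad h(x):=\max_{y\in K}(y,x).
\end{align*}
Let $B(x)$ be the set of vectors $y/h(x)+y'/h(-x)$, where $y$ maximizes and $y'$ minimizes $(\cdot,x)$ on $K$. It is compact, convex, orthogonal to $x$ and upper semicontinuous in $x$. The derivative of $\psi$ in a direction $\eta$ is at least $\min_{b\in B(x)}(b,\eta)$. Let $a$ be the effect obtained by rescaling $(\cdot,x)$ affinely to have range $[0,1]$.

Suppose $0\in B(x)$. Then $\omega_m$ lies between two states $\omega,\omega'$ with $\ip a\omega=1$ and $\ip a{\omega'}=0$. The channel $Tz=\ip az\omega+\ip{u-a}z\omega'$ is bistochastic and idempotent. By (U) it is a contraction, hence an orthogonal projection. Thus $a=T^*a=Ta$. Pairing with $\omega'$ gives
\begin{align*}
0=|a|^2\ip\omega{\omega'}+\ip{u-a}a|\omega'|^2 .
\end{align*}
Both terms are nonnegative, so $a$ is sharp. By hypothesis $a$ or $u-a$ is pure, {\it i.e.}, $x\in\pm O$.

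At each $x\notin\pm O$ there is consequently a direction that is strictly positive on $B(x)$. Near $O$, the direction towards the nearest point $v\in O$ has this property. Indeed,
\begin{align*}
(b,v)\ge\frac1{h(x)}-\frac1{\sigma h(-x)}>0,
\end{align*}
where the last inequality is equivalent to $\tr a>1$. This holds because $\tr a\ge|a|\ge1$, with equality throughout only for pure $a$. Since $B(-x)=B(x)$, the direction away from $-O$ works near $-O$.

Glue these directions with a partition of unity and average over $G$. The result is a smooth invariant vector field on $\Sigma\setminus\pm O$ that is radial near $\pm O$. It increases $\psi$ at a rate bounded below on compact sets. Its flow carries every point into a tubular neighborhood of $O$, which proves the claim.

Denote the fixed set of a subgroup $L$ by a superscript. Step 1 gives $O^L\simeq\Sigma^L\setminus(-O^L)$. Submanifolds of codimension at least two do not separate a connected manifold. So, whenever $V_0^L\ne0$:
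\begin{itemize}
\item[($*$)] $O^L$ is nonempty, and it is either connected or has a component of codimension one in $\Sigma^L$.
\end{itemize}

{\bf Step 2:} \emph{A maximal torus $\tor$ of the identity component $G^0$ fixes an odd number $N$ of points of $O$.}

Suppose $V_0^\tor=0$, and let $L$ be the kernel of a longest weight $\lambda$ of $V_0$. Then $V_0^L$ carries only the weights $\pm\lambda$, so an element of $\tor$ acts on it as $-1$. By ($*$), $O$ meets $-O$, which is false. Hence $O^\tor\ne\emptyset$. This set is finite, because the weights of $\lie v$ at a fixed point $v$ are roots. If $N>1$, then $\Sigma^\tor$ is a circle by ($*$), and the points of $O^\tor$ and $-O^\tor$ alternate on it by Step 1. The antipodal map advances these $2N$ points by $N$ places and exchanges the two kinds. So $N$ is odd.

{\bf Step 3:} \emph{$O$ is connected, of codimension at least two.}

For a nonzero weight $\lambda$ of $V_0$, let $L$ be the identity component of $\ker\lambda$, and $Z$ its centralizer in $G^0$. Then $Z/L$ is connected of rank one. The components of $O^L$ are $Z$-orbits, since $(\lie v)^L=\lie^Lv$. Their stabilizers contain maximal tori of $Z$, since the stabilizers in $G$ have maximal rank by Step 2. Each component is therefore a point, an $S^2$ or an $\mathbb{RP}^2$, and contains respectively one, two or one point of $O^\tor$.

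As $N$ is odd, some $v\in O^\tor$ lies in a component that is a point or an $\mathbb{RP}^2$. In the first case $\lambda$ is not a weight of $\lie v$. In the second case $v$ has a component of even spin at least two under $Z/L$. Then $V_0$ has a weight equal to twice a root, and this is not a weight of $\lie v$. In both cases $\tor$ acts nontrivially on the normal space of $O$ at $v$. So $O$ has codimension at least two in $\Sigma$, and it is connected by Step 1.

{\bf Step 4:} \emph{$G^0$ has an orbit of codimension one in $\Sigma$.}

If $O$ has codimension two, this holds because $\tor$ is transitive on the unit normal circle at $v$. Otherwise $\Sigma\setminus(-O)$ is simply connected, and hence so is $O$. The stabilizers in $G^0$ are then connected. So are the stabilizers in $Z$, being centralizers of a torus in a connected group. This excludes $\mathbb{RP}^2$. A root occurring in $\lie v$ now produces an $S^2$, so $N\ge3$ and $\dim V_0^\tor=2$.

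For every $\lambda$, the set $O^L$ is thus disconnected, and $\dim\Sigma^L\ge3$. By ($*$), $\dim\Sigma^L=3$ and $O^L$ contains an $S^2$. So $V_0^L$ is the sum of $V_0^\tor$ and a single weight plane, and $Z$ moves a generic $x\in V_0^\tor$. The space $\lie^Lx$ is $\tor$-invariant and has no zero weight, so it equals that plane. These planes span the complement of $V_0^\tor$. Hence $\dim\lie x=\dim\Sigma-1$.

{\bf Step 5:} By Steps 3 and 4, $O$ and $-O$ are the two singular orbits of a cohomogeneity-one action on $\Sigma$. The stabilizer of a pure state $w$ is therefore transitive on the unit sphere of the normal space. By Lemma~\ref{lem:sharp}(iii) this space is $V_0\cap\spn F_{u-w}$. So the states in $F_{u-w}$ form a ball. Every proper nonzero face lies in some $F_{u-w}$, and hence is either that face or a pure ray. All faces are thus sharp.

The principal orbits are isoparametric hypersurfaces. M\"unzner's theorem \cite{Munzner} states that their number $k$ of distinct principal curvatures is $1,2,3,4$ or $6$. It also states that each normal great circle meets the two focal manifolds, here $\pm O$, alternately at intervals $\pi/k$. The antipodal map exchanges these manifolds, so $k$ is odd. They are not points, so $k\ne1$. Thus $\arccos(1/\sigma)=\pi/3$, which gives $r=3$.
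\end{proof}

{\it State transformation criteria.--} The state spaces of the simple Euclidean Jordan algebras are the Euclidean balls and the following \emph{matrix state spaces} \cite{FK}: the $n\times n$ density matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$ with $n\ge3$, and the $3\times3$ density matrices over $\mathbb O$.

A state space is \emph{spectral} if every state is a mixture of perfectly distinguishable pure states. It is \emph{strongly symmetric} if its symmetries act transitively on the ordered lists of such states of each length. Barnum and Hilgert proved that a spectral, strongly symmetric state space is a simplex or the state space of a simple Euclidean Jordan algebra \cite{BH}. We use this at the end of the next proof. The passage from chains of faces to a reflection group follows the pattern of the theory of regular convex bodies \cite{FR}.

\begin{theorem}\label{thm:U}
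The following are equivalent:
\begin{itemize}
\item[(a)] every state conversion possible under $\mathrm{BiSto}$ is possible under $\mathrm{RaRe}$;
\item[(b)] the system has property {\rm(U)};
\item[(c)] $\omega_m$ is the barycenter, and $\mathbf S$ is a simplex, a ball, a regular odd polygon or a matrix state space.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (a) implies (b). That (c) implies (a) follows from Proposition~\ref{prop} and from Theorem 6 of Ref.~\cite{Gowda}. The latter states that, in a simple Euclidean Jordan algebra, the image of $x$ under a positive, unital, trace-preserving map is a mixture of images of $x$ under automorphisms.

Assume (b). By transitivity $\omega_m$ is the only invariant state, so it is the barycenter. If $r=2$, then $\mathbf S$ is a ball. Let $r>2$. By Lemmas~\ref{lem:faces} and \ref{lem:two}, every face is sharp.

{\bf Step 1} (chains). Order the sharp effects by inclusion of their faces. If $F_p\subseteq F_{p'}$, then $\ip p{p'}=\tr p$ and $|p'-p|^2=\tr p'-\tr p$. Suppose that some sharp effect has a trace $t$ strictly between $\tr p$ and $\tr p'$. The point of the segment $[p,p']$ with trace $t$ is a mixture of sharp effects $p''$ of trace $t$. These inherit the equations $\ip{p''}{u-p'}=0=\ip{u-p''}p$, so they lie between $p$ and $p'$.

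Hence all maximal chains $0=p_0,p_1,\dots,p_\ell=u$ have the same traces $t_0<\dots<t_\ell$, and these are all the traces of sharp effects. In particular,
\begin{align}\label{eq:gram}
\ip{p_i}{p_j}=t_{\min(i,j)} .
\end{align}

Every $x\in V$ has a unique expansion
\begin{align}\label{eq:exp}
x=\gamma u+\sum\nolimits_jc_j\,q_j,\qquad c_j>0,
\end{align}
in which the $q_j\ne0,u$ form a chain of sharp effects. Indeed, $\gamma$ must be the largest number with $x-\gamma u\in V_+$. The largest $q_j$ must be the sharp effect of $\face(x-\gamma u)$, and its coefficient must be the largest that leaves a positive remainder. This remainder lies in a smaller face, and one iterates.

{\bf Step 2} (reflections). Fix a maximal chain, let $\mathfrak a$ be its span, and let $0<k<\ell$. Let $c$ be the point of $[p_{k-1},p_{k+1}]$ with trace $t_k$, and put $\alpha_k=p_k-c$. By (\ref{eq:gram}), $\alpha_k$ is nonzero and orthogonal to all $p_j$ with $j\ne k$.

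We have $\face(c)=F_{p_{k+1}}$ and $\face(u-c)=F_{u-p_{k-1}}$. So $a=c-s\alpha_k$ lies in $\mathbf E_{t_k}$ for small $s>0$. Take $s$ maximal. Then $a$ or $u-a$ lies in a proper subface of the corresponding face. In the first case $a\in F_{p'}$ with $\tr p'\le t_k$, and
\begin{align*}
|a-p'|^2=|a|^2-2t_k+\tr p'\le0.
\end{align*}
The second case is symmetric. So $a$ is sharp, and it can replace $p_k$ in the chain. From $|a|=|p_k|$ and $c\perp\alpha_k$ we get $s=1$. Thus the orthogonal reflection $s_k$ of $\mathfrak a$ along $\alpha_k$ sends our chain to another maximal chain.

Repeating the construction, every element of the group $W$ generated by the $s_k$ sends our chain to a maximal chain. Consider the cone
\begin{align*}
\mathcal C&:=\mathbb Ru+\textstyle\sum_{0<k<\ell}\mathbb R_{\ge0}\,p_k\\
&\phantom{:}=\{x\in\mathfrak a:\ip x{\alpha_k}\ge0\ \ \forall k\}.
\end{align*}
By uniqueness in (\ref{eq:exp}), its images under distinct elements of $W$ have disjoint interiors. So $W$ is a finite reflection group with chamber $\mathcal C$ and simple roots $\alpha_k$. Its chambers cover $\mathfrak a$. By uniqueness again, every sharp effect in $\mathfrak a$ lies in some orbit $Wp_k$.

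{\bf Step 3} (type of $W$). The increments $z_k=p_k-p_{k-1}$ are mutually orthogonal, and $\alpha_k=(1-\theta_k)z_k-\theta_kz_{k+1}$ with $0<\theta_k<1$. So the Coxeter diagram of $W$ is a connected path. No element of $W$ acts as $-1$ on $\mathfrak a\cap V_0$. Otherwise $2u/r-p_1$ would be a state whose inner product with $p_1$ is $2/r-1<0$.

The irreducible finite reflection groups without $-1$ are $\mathsf A_n$ with $n\ge2$, $\mathsf D_n$ with $n$ odd, $\mathsf E_6$, and $\mathsf I_2(n)$ with $n$ odd \cite{Humphreys}. Hence $W$ is of type $\mathsf A_{\ell-1}$, or of type $\mathsf I_2(n)$ with odd $n\ge5$.

In the second case $\ell=3$, so there is no intermediate sharp effect. If $G$ were infinite, Lemma~\ref{lem:two} would give $t_k=k$, and $W$ would be of type $\mathsf A_2$. So $G$ is finite and $\mathbf S$ is a polytope of dimension $\ell-1=2$. Thus $V=\mathfrak a$, and $\mathbf P=Wp_1$ is the vertex set of a regular $n$-gon.

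{\bf Step 4} (type $\mathsf A$). Here $Wp_1$ consists of $\ell$ pure states, permuted doubly transitively by $W$. Two of them, $p_1$ and $u-p_{\ell-1}$, are orthogonal. So they form an orthonormal basis of $\mathfrak a$, and their sum is $u$. Call an orthonormal family of pure states with sum $u$ a \emph{full frame}. It is a measurement that distinguishes its own members. By (\ref{eq:gram}), every maximal chain is of type $\mathsf A$, so (\ref{eq:exp}) shows that every vector lies in the span of a full frame. In particular $\mathbf S$ is spectral.

Suppose that an effect equals $1$ on a state $v$ and $0$ on a state $w$. Expand it in a full frame, and let $p$ be the sum of the members with coefficient $1$. Then $v\in F_p$ and $w\in F_{u-p}$, so $v\perp w$. Next, let $p$ be sharp and $w\in F_{u-p}$ pure. Then $w$ and $u-p$ belong to one maximal chain, so they are sums of members of one full frame, and $p+w$ is sharp. By induction, every list of perfectly distinguishable pure states extends to a full frame.

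Given full frames $(v_i)$ and $(w_i)$, the measure-and-prepare channel $Tz=\sum_i\ip{v_i}zw_i$ is bistochastic. It sends $x=\sum_ii\,v_i$ to $y=\sum_ii\,w_i$. As $|x|=|y|$, property (U) forces $y=gx$ for some $g\in G$. Uniqueness in (\ref{eq:exp}) then gives $gv_i=w_i$ for all $i$. So $\mathbf S$ is strongly symmetric, and the Barnum--Hilgert theorem yields (c).
\end{proof}

{\bf Remark 2:} The necessity of (c) survives restrictions on the dynamics. A theory may allow only some channels, such as the completely positive ones, and only a subgroup of $G$. If it allows all measure-and-prepare channels, agreement of its two notions of convertibility implies (U), and hence (c).\\

{\it Birkhoff violation in arbitrary GPTs.--} Only the matrix state spaces remain to be examined.

\begin{theorem}\label{thm:B}
$\mathrm{BiSto}=\mathrm{RaRe}$ if and only if $\omega_m$ is the barycenter and $\mathbf S$ is a simplex, a Euclidean ball or a regular odd polygon.
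\end{theorem}
\begin{proof}
By Proposition~\ref{prop} and Theorem~\ref{thm:U}, it suffices to exhibit a violation for each matrix state space over $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$. We use a variant of the Landau--Streater channel \cite{LS}. Let $p$ be a projection of rank three and $q=u-p$. The orthogonal projections $\Pi_p,\Pi_q$ onto the spans of $F_p,F_q$ are positive maps \cite{FK}. Therefore
\begin{align*}
Tx:=\tfrac12\big(\ip px\,p-\Pi_px\big)+\Pi_qx
\end{align*}
is a bistochastic channel. For pure $v\in F_p$, the state $Tv=(p-v)/2$ lies in the face $F_p\cap v^\perp$.

If $T$ were RaRe, each $g$ in the mixture would send every such $v$ to a pure state of $F_p$ orthogonal to $v$. These pure states form the projective plane $\mathbb{FP}^2$, so $g$ would be a continuous self-map of $\mathbb{FP}^2$ without fixed points. However, the Lefschetz number of any self-map is $1$ for $\mathbb F=\mathbb R$, and otherwise is $1+j+j^2\ne0$ for an integer $j$. This is a contradiction.
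\end{proof}

Consequently, \emph{the systems that violate Birkhoff's theorem while keeping a single notion of convertibility are exactly the matrix state spaces.}\\

{\it Asymptotic Birkhoff violation.--} Call a composite of $n$ copies \emph{admissible} if its cone lies between the minimal and maximal tensor products and is preserved by the operations $x\mapsto e(x)\omega$ on any single copy. Let $\mathrm{RaRe}_n$ be the convex hull of all its reversible channels, including any entangling ones. Put $\|X\|:=\max_E|E(X)|$, with $E$ ranging over effects, and
\begin{align*}
\mathcal D_n(T):=\min_{\Lambda\in\mathrm{RaRe}_n}\max_\Omega\|(T^{\otimes n}-\Lambda)\Omega\|\in[0,1],
\end{align*}
with $\Omega$ ranging over states. Allowing ancillas, as in the diamond norm, can only increase this distance.

\begin{theorem}\label{thm:A}
Let $\mathbf S$ be a polytope of dimension at least two that is centrally symmetric about $\omega_m$. There are $T\in\mathrm{BiSto}$ and constants $\delta>0$, $\theta<1$ such that, for all $n$,
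\begin{itemize}
\item[(i)] $\mathcal D_n(T)\ge\delta$ in every admissible composite;
\item[(ii)] $\mathcal D_n(T)\ge1-\theta^n$ in the minimal and maximal composites.
\end{itemize}
For the square-bit one can take $\theta=\sqrt3/2$.
\end{theorem}
\begin{proof}
For a facet $F$ of $\mathbf S$, let $e_F$ be the effect equal to $1$ on $F$ and to $0$ on the opposite facet. Fix a facet $F$ with $I\ge2$ vertices, and one of its vertices $\omega$, with antipode $\bar\omega$. Extending the polygon channel of Ref.~\cite{Source}, define
\begin{align*}
Tx:=e_F(x)\,\omega+(u-e_F)(x)\,\bar\omega .
\end{align*}
This channel is bistochastic and sends all of $F$ to $\omega$. Let $e_1,\dots,e_J$, with $J\ge2$, be the effects of the facets containing $\omega$, and let $a$ be their average. The only state on which $a$ equals $1$ is $\omega$.

(i) The map $Q:=\mathrm{id}-\omega\otimes a$ annihilates $\omega$, and the effects $u-e_j$ span the annihilator of $\omega$. So $Q=\sum_jx_j\otimes(u-e_j)$ for some $x_j\in V$. Write each $x_j$ as a difference of elements of $V_+$. This gives $Q=Q_+-Q_-$, where $Q_\pm$ are measure-and-prepare operations with $u\circ Q_\pm\le\kappa(u-a)$ for a constant $\kappa$. Now
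\begin{align*}
\mathrm{id}^{\otimes n}-(\omega\otimes a)^{\otimes n}=\sum_{k=1}^n(\omega\otimes a)^{\otimes(k-1)}\otimes Q\otimes\mathrm{id}^{\otimes(n-k)}.
\end{align*}
Apply this to a state $\Omega$, and consider testing $a$ on each copy in turn. The norm of the $k$th term is at most $\kappa$ times the probability that the first failure occurs at copy $k$. Summing over $k$ gives a bound that does not depend on $n$:
\begin{align}\label{eq:stab}
\|\Omega-\omega^{\otimes n}\|\le(\kappa+1)\big(1-a^{\otimes n}(\Omega)\big).
\end{align}

Let $\omega_1\ne\omega_2$ be vertices of $F$. A reversible channel $R$ is an isometry, so by (\ref{eq:stab})
\begin{align*}
\|\omega_1-\omega_2\|&\le\|R\omega_1^{\otimes n}-R\omega_2^{\otimes n}\|\\
&\le(\kappa+1)\sum_{i=1,2}\big(1-a^{\otimes n}(R\omega_i^{\otimes n})\big).
\end{align*}
The last expression is affine in $R$, so it is at least $\|\omega_1-\omega_2\|$ on all of $\mathrm{RaRe}_n$. It vanishes for $T^{\otimes n}$. This proves (i) with $\delta=\|\omega_1-\omega_2\|/(2\kappa+2)$.

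(ii) Let $\mu$ be the average of the vertices of $F$, so that $a^{\otimes n}(T^{\otimes n}\mu^{\otimes n})=1$. In the minimal composite, a reversible $R$ permutes the products of pure states. So $R\mu^{\otimes n}$ is the average of $I^n$ distinct such products. By the power mean inequality, for every $s\ge1$,
\begin{align}\label{eq:min}
a^{\otimes n}(R\mu^{\otimes n})\le\Big(\frac1I\sum_{v\in\mathbf P}a(v)^s\Big)^{n/s}.
\end{align}

In the maximal composite, the dual of $R$ permutes the extreme rays of the effect cone, which are spanned by the products of facet effects. Also, $R$ fixes the barycenter. This is $\omega_m^{\otimes n}$, the only state invariant under all local point reflections. Each product of facet effects equals $2^{-n}$ on it, so the products themselves are permuted. Hence
\begin{align}\label{eq:max}
a^{\otimes n}(R\mu^{\otimes n})\le\Big(\frac1J\sum_{F'}e_{F'}(\mu)^s\Big)^{n/s},
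\end{align}
where $F'$ runs over the facets.

In each of the sums (\ref{eq:min}) and (\ref{eq:max}), one term equals $1$ and the others tend to $0$ as $s\to\infty$. For a fixed large $s$, both bounds are therefore at most $\theta^n$ with $\theta<1$. They pass to mixtures, which proves (ii). For the square-bit $I=J=2$, and with $s=2$ both sums equal $3/2$.
\end{proof}

{\it Discussion.--} The violation found for even polygons in Ref.~\cite{Source} is the rule. Only simplices, balls and odd polygons allow every bistochastic channel to be read as ignorance about a reversible one. Asking merely for a unique resource theory of purity adds the matrix state spaces and nothing else. In every other system, some measurement followed by a preparation preserves the microcanonical state and yet performs a conversion that no RaRe channel can.

Uhlmann's theorem is thus almost enough to single out Jordan-algebraic systems. The exceptions are the odd polygons with at least five sides, and they disappear if the reversible group is required to be infinite. The result differs from Refs.~\cite{CS,BH} in that spectrality and symmetry are derived without further axioms. It also complements the recent derivation of Jordan structure from the regularity of an entropy \cite{AOU}. That derivation admits direct sums, whereas Theorem~\ref{thm:U} excludes every nontrivial direct sum except the classical ones.

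Two questions remain open. Theorem~\ref{thm:A} concerns centrally symmetric polytopes, and we do not know whether every single-copy violation persists asymptotically. It would also be interesting to find the analogue of Theorem~\ref{thm:U} for noisy operations, where the answer may depend on the composition rule.

\end{document}
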